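\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Capacity of the Gaussian Primitive Relay Channel\\ with Strong Common Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies a Gaussian relay channel in which the relay has a noiseless link of finite rate to the destination, and both nodes are hit by the same Gaussian interference. The capacity is determined in the limit of strong interference, for all channel gains, powers, link rates and numbers of antennas. With single antennas it is the upper concave envelope of $\frac12\log\frac{1+p}{1+pe^{-2r}}$, where $p$ is the signal-to-noise ratio of the difference of the two outputs and $r$ is the link rate. It is achieved by bursty compress-and-forward and lies strictly below the cut-set bound. When the relay observes the interference alone, which is the Gaussian case of the Ahlswede--Han problem, the capacity is also found at every finite interference power on an explicit set of parameters. The converse rests on a sharp entropy inequality that holds in every dimension. The inequality is proved by moving its coefficients along a curve on which two different Gaussian laws remain tied for the maximum.
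\end{abstract}

\section{Introduction}

\subsection{Problem Statement}

We consider a source, a relay and a destination that operate next to an unknown interferer, and ask how useful a rate-limited report from the relay can be. In each channel use the source sends $X\in\RR^d$, and the destination and the relay observe
\begin{equation}\label{eq:model}
Y=HX+S+Z,\qquad Y_r=H_rX+S+\sigma Z_r .
\end{equation}
Here $H\ne H_r$ are $m\times d$ matrices and $\sigma\ge0$. The interference $S\sim\Nc(0,QI_m)$ and the noises $Z,Z_r\sim\Nc(0,I_m)$ are independent of each other and of the message, and i.i.d. over time.

A code of length $n$ and rate $R$ maps a uniform message $M\in\{1,\dots,\lceil e^{nR}\rceil\}$ to $X^n$, with $\EE|X^n|^2\le nP$. The relay sends an index $J\in\{1,\dots,\lfloor e^{nR_0}\rfloor\}$, computed from $Y_r^n$, over a noiseless link. The destination decodes from $(Y^n,J)$. The capacity $C(Q)$ is the supremum of the rates at which the average error probability can be driven to zero. We assume $P,R_0>0$, and use natural logarithms.

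Our main object is the \emph{strong-interference capacity} $\lim_{Q\to\infty}C(Q)$. To describe it, put
\[
\Delta=\frac{H-H_r}{\sqrt{1+\sigma^2}},\qquad
\Gamma(p,r)=\frac12\log\frac{1+p}{1+pe^{-2r}},
\]
and let $g_1\ge\dots\ge g_m\ge0$ be the eigenvalues of $\Delta\Delta^{\mathsf T}$. Define
\begin{equation}\label{eq:Cstar}
C_*(P,R_0)=\max\sum_{i=1}^m\alpha_i\,\Gamma(g_ip_i,r_i),
\end{equation}
where the maximum is over $\alpha_i\in[0,1]$ and $p_i,r_i\ge0$ with $\sum_i\alpha_ip_i\le P$ and $\sum_i\alpha_ir_i\le R_0$.

\subsection{Related works and applications}

The relay channel with a separate noiseless link is called primitive \cite{Kim07}. Its basic bounds are those of Cover and El Gamal \cite{CEG}. Gaussian relay channels with correlated noises are studied in \cite{ZJGC}, and their capacity is approximated within a constant gap in \cite{ZY}. The exact capacity is known when the channel is degraded or reversely degraded \cite{CEG}, or has fully correlated noises \cite{Kim08}. In these cases it equals the cut-set bound. Upper bounds below the cut-set bound are derived in \cite{WBO,LO,EGN}, but they leave a gap to the achievable rates. A capacity strictly below the cut-set bound is known for modulo-sum relay channels \cite{ARY}. We know of no earlier Gaussian counterpart that covers all powers and link rates. The model \eqref{eq:model} is connected with the following problems.

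\subsubsection{Coded state information at the receiver}
If $H_r=0$ and $\sigma=0$, the relay is a helper that describes the channel state. Ahlswede and Han \cite{AH} posed this problem and conjectured that compress-and-forward is optimal. Upper bounds are given in \cite{TU,EGN}. Aguerri and G\"und\"uz \cite{AG} determine the capacity of a related class of state-dependent orthogonal relay channels. If the helper sees all of the noise, its link is worth exactly its rate \cite{Kim08,BLM}. The difficulty here comes from the noise $Z$ that the helper does not see.

\subsubsection{Coded state information at both ends}
Channels whose state description also reaches the encoder are studied in \cite{HEG,RSS}. The expressions there involve an auxiliary variable, whose optimization for a Gaussian channel is not a concave problem. Our converse for the helper channel covers a description that is given to both ends.

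\subsubsection{Gaussian extremal inequalities}
The entropy functional in our converse also arises for the Gaussian Z-interference channel. Costa, Nair, Ng and Wang \cite{CNNW} conjectured that Gaussians maximize it under a covariance constraint; see also \cite{GNN}. Liu \cite{Liu} disproved this, and showed that the Gaussian points which remain optimal under power control are locally stable. We prove a global statement in which the covariance constraint is replaced by a price on power.

\subsection{Summary of results and organization}

\subsubsection{Strong interference}
We prove that $\lim_{Q\to\infty}C(Q)=C_*(P,R_0)$, with no restriction on the parameters (Theorem~\ref{thm:main}). Achievability is a standard evaluation of compress-and-forward. The contribution is the converse.

\subsubsection{Finite interference}
For the scalar helper channel we bound $C(Q)$ between a function and its concave envelope, and state exactly when the two agree (Theorem~\ref{thm:finite}). Where they do not agree, the capacity at finite $Q$ remains open.

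\subsubsection{An entropy inequality}
Both converses follow from Theorem~\ref{thm:ineq}. Its proof works directly in each dimension and uses no single-letterization.

Section~\ref{sec:ach} gives the achievable rates and Section~\ref{sec:upper} the upper bounds. They are matched for strong interference in Section~\ref{sec:strong} and for finite interference in Section~\ref{sec:finite}. Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Achievable Rates}\label{sec:ach}

We use the compress-and-forward theorem \cite{CEG,Kim07}. If $V$ is generated from $Y_r$ by a test channel, then the rate $I(X;Y,V)$ is achievable provided that $I(Y_r;V|Y)\le R_0$ and $\EE|X|^2\le P$. The three quantities may be averaged over finitely many phases. The benefit of such time sharing for Gaussian relays was observed in \cite{EMZ}. The following identities hold for $p,r>0$:
\begin{equation}\label{eq:u}
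u=\frac{1+p}{e^{2r}-1}\quad\Longrightarrow\quad
\Gamma(p,r)=\frac12\log\Big(1+\frac p{1+u}\Big),\qquad
r=\frac12\log\frac{1+p+u}{u}.
\end{equation}

\subsection{Bursty compress-and-forward}

\begin{proposition}\label{prop:ach}
For every $Q$, $C(Q)\ge C_*(P,R_0)$.
\end{proposition}

\begin{IEEEproof}
Rotate the input, and rotate both outputs by a common orthogonal matrix, so that $\Delta X$ has coordinates $\sqrt{g_i}X_i$. Take a feasible point of \eqref{eq:Cstar} and discard the modes with $g_ip_ir_i=0$. Let mode $i$ be active during the first fraction $\alpha_i$ of the block, and silent afterwards. On the active modes take independent $X_i\sim\Nc(0,p_i)$ and $V_i=Y_{r,i}+N_i$. Here $N_i\sim\Nc(0,(1+\sigma^2)u_i)$ are independent, and $u_i$ is given by \eqref{eq:u} at $(g_ip_i,r_i)$.

The interference cancels from $Y_i-V_i$. Restricting $Y-V$ and the sums below to the active modes, we have in each phase
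\begin{align*}
I(X;Y,V)&\ge I(X;Y-V)=\sum_i\Gamma(g_ip_i,r_i),\\
I(Y_r;V|Y)&=h(V|Y)-h(N)\le h(Y-V)-h(N)=\sum_ir_i .
\end{align*}
Averaging over the phases completes the proof.
\end{IEEEproof}

\subsection{The scalar helper channel}

By the \emph{scalar helper channel} we mean $Y=X+S+Z$ and $Y_r=S$, with $m=d=1$. At finite $Q$ the description of $S$ is slightly cheaper than above.

\begin{proposition}\label{prop:ach2}
For the scalar helper channel, $C(Q)\ge\Gamma(P,R_0+\delta)$, where $\delta=\frac12\log(1+\frac{1+P}Q)$.
\end{proposition}

\begin{IEEEproof}
Let $u$ be given by \eqref{eq:u} at $(P,R_0+\delta)$, so that $u<Q$. Take $X\sim\Nc(0,P)$, and write $S=V+N$ with $V$ and $N$ independent Gaussians of variances $Q-u$ and $u$. Then $I(X;Y,V)=\Gamma(P,R_0+\delta)$, and
\[
I(S;V|Y)=\frac12\log\frac Qu-\frac12\log\frac{1+P+Q}{1+P+u}=R_0 .
\]
\end{IEEEproof}

\section{Upper Bounds}\label{sec:upper}

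For $\tau,s>0$ define
\begin{equation}\label{eq:psi}
\psi_\tau(s)=\sup_{p,r\ge0}\Big\{(1+\tau)\Gamma(p,r)-\tau r-\frac p{2s}\Big\},
\end{equation}
and put $\psi_\tau(0)=0$. The next lemma collects what we need about this function.

\begin{lemma}\label{lem:opt}
\begin{enumerate}
\item[(a)] The objective in \eqref{eq:psi} has at most one stationary point with $p,r>0$ and nonnegative value. Such a point is a global maximizer. The only other possible maximizer is the origin.
\item[(b)] There is $s_*>1$ such that $\psi_\tau(s)=0$ exactly for $s\le s_*$. For $s\ge s_*$ the equation $s\xi(1-\xi)=\xi+\tau$ has two distinct roots in $(0,1)$. On $[s_*,\infty)$ we have $\psi_\tau'(s)=\xi(s)/(2s)$, where $\xi(s)$ is the larger root.
\item[(c)] $C_*$ is concave. For all $P,R>0$ there are $\tau,\mu>0$ such that
\begin{equation}\label{eq:dual}
(1+\tau)C_*(P,R)=\tau R+\frac{\mu P}2+\sum_{i=1}^m\psi_\tau(g_i/\mu).
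\end{equation}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:opt}.
\end{IEEEproof}

\begin{theorem}\label{thm:ineq}
Let $U$, $X$ and $Z\sim\Nc(0,I_k)$ be independent random vectors in $\RR^k$ with finite second moments, and let $h(U)>-\infty$. For all $\tau,s_1,\dots,s_k>0$,
\begin{equation}\label{eq:ineq}
h(U+Z+X)-(1+\tau)h(U+Z)+\tau h(U)\le\sum_{i=1}^k\Big[\frac{\EE X_i^2}{2s_i}+\psi_\tau(s_i)\Big].
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendices~\ref{app:facts}--\ref{app:ineq}.
\end{IEEEproof}

By \eqref{eq:u}, Gaussian vectors with independent coordinates show that the constants are sharp. The hard case is $s_i=s_*$. There an active Gaussian mode ties with the silent mode, so the inequality must be tight for every combination of the two. We embed it in a larger family, and move the coefficients so that two Gaussian modes stay tied while the inequality becomes trivial. The first-order conditions at a maximizer show that a violation cannot shrink along this path.

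The theorem gives the following bound, in which $K$ stands for all that the destination is told about the interference.

\begin{proposition}\label{prop:conv}
Let $S^n$ and $Z^n$ be as in \eqref{eq:model}. Suppose that $X^n\to K\to S^n$ is a Markov chain, that $Z^n$ is independent of $(X^n,K,S^n)$, that $\EE|X^n|^2\le nP$, and that $I(S^n;K)\le nR_0$. Put $\tilde Y_t=\Delta X_t+S_t+Z_t$. Then
\[
I(X^n;\tilde Y^n|K)\le nC_*(P,R_0+\delta),\qquad
\delta=\frac m2\log\Big(1+\frac{1+g_1P/m}{Q}\Big).
\]
\end{proposition}

\begin{IEEEproof}
Rotate the output so that $\Delta\Delta^{\mathsf T}$ is diagonal, and take $\tau,\mu$ from \eqref{eq:dual} at $(P,R_0+\delta)$. Given almost any value of $K$, the vectors $S^n$ and $X^n$ are independent, have finite second moments, and $S^n$ has finite entropy. Apply Theorem~\ref{thm:ineq} in dimension $mn$ to $U=S^n$ and the signal $(\Delta X_t)_{t\le n}$. Use $s=g_i/\mu$ on mode $i$ if $g_i>0$. If $g_i=0$, that signal coordinate vanishes and we use $s=1$. Averaging over $K$ gives
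\[
(1+\tau)I(X^n;\tilde Y^n|K)-\tau\big[h(\tilde Y^n|K)-h(S^n|K)\big]
\le n\Big[\frac{\mu P}2+\sum_i\psi_\tau(g_i/\mu)\Big].
\]
By the Markov chain, $X^n-\EE[X^n|K]$ is uncorrelated with $S^n$. The vector $(\tilde Y_t-\Delta\EE[X_t|K])_{t\le n}$ therefore has second moment at most $n(mQ+m+g_1P)$. The Gaussian maximum entropy bound yields
\[
h(\tilde Y^n|K)-h(S^n|K)=h(\tilde Y^n|K)-h(S^n)+I(S^n;K)\le n(\delta+R_0).
\]
The claim now follows from \eqref{eq:dual}.
\end{IEEEproof}

\section{Strong Interference Scenario}\label{sec:strong}

\subsection{Capacity}

\begin{theorem}\label{thm:main}
For all $H\ne H_r$, $\sigma\ge0$ and $P,R_0>0$,
\[
\lim_{Q\to\infty}C(Q)=C_*(P,R_0).
\]
\end{theorem}

\begin{IEEEproof}
Achievability is Proposition~\ref{prop:ach}. For the converse, write $S=S'+S''$ with independent terms of covariance $\frac Q2I_m$, and define
\[
\Theta=H_rX+S',\qquad T=S''+\sigma Z_r,\qquad K=(J,\Theta^n).
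\]
Then $Y_r=\Theta+T$, and $T^n$ is independent of $(M,\Theta^n)$. Since $J$ is a function of $(\Theta^n,T^n)$, we have
\[
I(M;J|\Theta^n)=0,\qquad X^n\to K\to T^n,\qquad I(T^n;K)\le H(J)\le nR_0 .
\]
By Fano's inequality, any achievable $R$ satisfies
\begin{align*}
nR-o(n)&\le I(M;\Theta^n)+I(M;Y^n|K)\\
&\le \frac{n\|H_r\|_{\rm op}^2P}{Q}+I(X^n;Y^n-\Theta^n|K).
\end{align*}

Let $\kappa=Q/(Q+2\sigma^2)$. Then $S''=\kappa T+E$, where $E\sim\Nc(0,\kappa\sigma^2I_m)$ is independent of $T$. Hence
\[
Y-\Theta=(H-H_r)X+\kappa T+(E+Z),
\]
and $E^n+Z^n$ is independent of $(X^n,K,T^n)$. After division by $\sqrt{1+\kappa\sigma^2}$, this is the setting of Proposition~\ref{prop:conv} with power and interference variance
\[
P'=\frac{1+\sigma^2}{1+\kappa\sigma^2}\,P,\qquad Q'=\frac{\kappa Q}{2(1+\kappa\sigma^2)} .
\]
Thus $C(Q)\le\|H_r\|_{\rm op}^2P/Q+C_*(P',R_0+\delta')$, where $P'\to P$ and $\delta'\to0$ as $Q\to\infty$. The concave function $C_*$ is continuous on $(0,\infty)^2$, and the result follows.
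\end{IEEEproof}

\subsection{Single antennas}

Let $m=d=1$, and scale the input so that $g_1=1$.

\begin{corollary}\label{cor:scalar}
The strong-interference capacity is
\[
C_*(P,R_0)=\max_{0<\alpha\le1}\frac\alpha2\log\frac{\alpha+P}{\alpha+Pe^{-2R_0/\alpha}} .
\]
Moreover, for $r>0$ we have $C_*(P,r)=\Gamma(P,r)$ if and only if
\begin{equation}\label{eq:test}
\log\frac{1+P}{1+Pe^{-2r}}\ \ge\ \frac P{1+P}+\frac{(2r-1)P}{e^{2r}+P}.
\end{equation}
\end{corollary}

\begin{IEEEproof}
The formula is \eqref{eq:Cstar} with $m=1$. Condition \eqref{eq:test} says that $\Gamma\ge P\,\partial_p\Gamma+r\,\partial_r\Gamma$ at $(P,r)$. That is, the tangent plane of $\Gamma$ at this point is nonnegative at the origin.

If $C_*(P,r)=\Gamma(P,r)$, then by \eqref{eq:dual} the point $(P,r)$ is a maximizer in \eqref{eq:psi} for some $\tau,s$. The tangent plane then lies above $\Gamma$, which gives \eqref{eq:test}.

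Conversely, since $\partial_p\Gamma>0$ and $0<\partial_r\Gamma<1$, we can choose $\tau,s$ so that $(P,r)$ is stationary in \eqref{eq:psi}. Under \eqref{eq:test} its value is nonnegative, so it is a global maximizer by Lemma~\ref{lem:opt}(a). The tangent plane lies above $\Gamma$, and time sharing cannot help.
\end{IEEEproof}

The cut-set bound tends to $\min\{R_0,\frac12\log(1+P)\}$. The capacity is strictly smaller for all $P,R_0>0$, because $\Gamma(p,r)<\min\{r,\frac12\log(1+p)\}$. For example, let $P=1$ and let the link carry half a bit. The cut-set bound is $0.5$ bit, the choice $\alpha=1$ gives $0.208$ bit, and the nearly optimal choice $\alpha=1/3$ gives $0.257$ bit.

\section{Finite Interference Scenario}\label{sec:finite}

For the scalar helper channel, let $C^+(Q)$ be the capacity when $J$ is also given to the source before transmission. The input $X^n$ is then a function of $(M,J)$.

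\begin{theorem}\label{thm:finite}
Let $Q>0$ and $r=R_0+\frac12\log(1+\frac{1+P}Q)$. For the scalar helper channel,
\[
\Gamma(P,r)\le C(Q)\le C^+(Q)\le C_*(P,r).
\]
In particular, whenever $(P,r)$ satisfies \eqref{eq:test},
\[
C(Q)=C^+(Q)=\frac12\log\frac{(1+P)(1+P+Q)}{1+P+Q+PQe^{-2R_0}} .
\]
For all $P$ and $R_0$, both capacities tend to $C_*(P,R_0)$ as $Q\to\infty$.
\end{theorem}

\begin{IEEEproof}
The lower bound is Proposition~\ref{prop:ach2}. Since $M$ is independent of $(S^n,J)$, we have $X^n\to J\to S^n$ and $nR-o(n)\le I(X^n;Y^n|J)$. Proposition~\ref{prop:conv} with $K=J$ gives the upper bound. The remaining claims follow from Corollary~\ref{cor:scalar} and Proposition~\ref{prop:ach}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We determined the strong-interference capacity of the Gaussian primitive relay channel for all gains, powers, link rates and numbers of antennas. It depends on the gains only through the difference of the two channel matrices. Gaussian compress-and-forward achieves it, with each eigenmode used for a suitable fraction of the time. For the scalar helper channel we also obtained the capacity at finite interference power under condition \eqref{eq:test}.

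Several questions remain. First, at finite $Q$ our bounds do not meet when \eqref{eq:test} fails. Second, the interference may occupy only part of the receive space. Third, the description may be given to the source alone, and Theorem~\ref{thm:finite} then provides only an upper bound.

\appendices

\section{Proof of Lemma~\ref{lem:opt}}\label{app:opt}

Define
\[
\varphi(v)=\max_{p\ge0}\Big\{\frac12\log\Big(1+\frac pv\Big)-\frac p2\Big\}
=\begin{cases}\frac12(v-1-\log v),&0<v<1,\\0,&v\ge1.\end{cases}
\]

(a) Points with $pr=0$, other than the origin, have negative value. For $p,r>0$ use the coordinates $(p,v)$, where $v=1+u$ and $u$ is given by \eqref{eq:u}. The objective becomes $\frac12\log(1+\frac pv)-\frac p{2s}-\frac\tau2\log\frac v{v-1}$. Its maximum over $p\ge0$ is attained at $p=(s-v)^+$ and equals
\begin{equation}\label{eq:fs}
f_s(v)=\varphi(v/s)-\frac\tau2\log\frac v{v-1},\qquad v>1 .
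\end{equation}
For $v\ge s$ this function increases to $0$. For $v<s$, its derivative has the sign of the convex quadratic $\tau-(1-v/s)(v-1)$, which is positive at $v=1$ and $v=s$. There are thus two cases. Either $f_s$ is increasing and negative, or it has exactly two stationary points: a local maximum $v_-$, followed by a local minimum with negative value. This proves (a).

(b) The function $\psi_\tau$ is finite, nondecreasing, and convex in $1/s$, hence continuous. It vanishes for $s\le1$ and is unbounded. Let $s_*$ be its largest zero. For $s>s_*$ we are in the second case, and $\psi_\tau(s)=f_s(v_-)$. Letting $s\downarrow s_*$ gives a stationary point $v_-<s_*$ with
\begin{equation}\label{eq:zero}
f_{s_*}(v_-)=0 .
\end{equation}
So the second case also holds at $s_*$, and $s_*>1$. The substitution $\xi=1-v/s$ turns the stationarity condition into $s\xi(1-\xi)=\xi+\tau$, and $v_-$ into the larger root. Finally, $\psi_\tau'(s)=\partial_sf_s(v_-)=\xi(s)/(2s)$.

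(c) Maximize $\sum_i\EE\,\Gamma(g_ip_i,r_i)$ over random pairs $(p_i,r_i)\in[0,\infty)^2$ with $\sum_i\EE p_i\le P$ and $\sum_i\EE r_i\le R$. The maximum is attained, since the laws are tight and $\Gamma(p,r)\le\frac12\log(1+p)$. The problem is linear in the laws, so its value is concave in $(P,R)$ and there are Lagrange multipliers $\lambda,\mu'\ge0$. The optimal law of $(p_i,r_i)$ is concentrated on the maximizers of $\Gamma(g_ip,r)-\lambda r-\mu'p$.

The value is positive, so one of these maximizers has $g_ipr>0$. Stationarity there gives $0<\lambda<1$ and $\mu'>0$. Put $\tau=\lambda/(1-\lambda)$ and $\mu=2(1+\tau)\mu'$. By (a), each optimal law is concentrated on the origin and at most one other point. Hence the value is $C_*(P,R)$, and strong duality is \eqref{eq:dual}.

\section{Facts about entropy and scores}\label{app:facts}

All random vectors below lie in $\RR^k$ and have finite second moments. We write $\ip{A}{B}=\EE[A\cdot B]$ and $\|A\|^2=\ip AA$. We use the following standard facts.

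\emph{(F1) Continuity.} Suppose $U_j\to U$ in law, $\sup_j\|U_j\|<\infty$, and $a_j\to a>0$. If $Z$ is an independent standard Gaussian, then $h(U_j+\sqrt{a_j}Z)\to h(U+\sqrt aZ)$; see, e.g., \cite{GN}. Since $h(U)=\inf_{a>0}h(U+\sqrt aZ)$, it follows that $\limsup_jh(U_j)\le h(U)$.

\emph{(F2) Scores} \cite{Stam,JB}. We say that $V$ has score $\rho_V$, a square-integrable function of $V$, if $\EE\operatorname{div}\theta(V)=\ip{\theta(V)}{\rho_V}$ for all smooth compactly supported vector fields $\theta$. Thus $\rho_V=-\nabla\log p_V(V)$. By truncation the identity extends to smooth $\theta$ with bounded derivative, so $\EE\rho_V=0$ and $\EE[V_i\rho_{V,i}]=1$. If $N$ is independent of $V$, then $\rho_{V+N}=\EE[\rho_V|V+N]$. In particular, $V=T+\sqrt aZ$ has score $\EE[Z|V]/\sqrt a$ when $Z$ is a standard Gaussian independent of $T$.

\emph{(F3) Derivatives.} Let $V=T+\sqrt aZ$ as above. Adding independent Gaussian noise of variance $\epsilon$ to coordinate $i$ raises $h(V)$ by $\frac\epsilon2\EE\rho_{V,i}^2+o(\epsilon)$, and $\partial_ah(V)=\frac12\|\rho_V\|^2$. This is de Bruijn's identity \cite{Stam}. If $(T,D)$ is independent of $Z$, then
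\[
\frac d{d\epsilon}h(V+\epsilon D)\Big|_{\epsilon=0}=\ip D{\rho_V}.
\]
This is the formula of \cite{PV} for the gradient of mutual information in the channel matrix, applied to the input $(T,D)$.

\section{Conditions at a maximizer}\label{app:max}

Fix $\tau>0$. For $0\le b<a$ and $\nu>0$, and for independent $U$, $X$ and standard Gaussians $Z'$, $Z''$, put
\[
V=U+\sqrt{a-b}\,Z',\qquad W=V+\sqrt b\,Z'',\qquad Y=W+X,
\]
\[
F_{a,b,\nu}(U,X)=h(Y)-h(W)-\tau[h(V)-h(U)]-\tfrac12\|X\|^2-\tfrac\nu2\|W\|^2 .
\]
For $v>a$ define
\begin{align*}
c(v)&=\frac\tau2\log\frac{v-b}{v-a}+\frac{\nu v}2,&
f(v)&=\varphi(v)-c(v),\\
\beta(v)&=-2c'(v)=\frac\tau{v-a}-\frac\tau{v-b}-\nu,&
\Phi(v)&=(1-v)\beta(v)-v\beta(v)^2 .
\end{align*}
If $W\sim\Nc(0,vI_k)$, the best choice of $X$ gives $F_{a,b,\nu}=kf(v)$. The next lemma assigns to any maximizer a measure that plays the role of the spectrum of $W$.

\begin{lemma}\label{lem:max}
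Suppose that $(U,X)$ maximizes $F_{a,b,\nu}$. Then there is a measure $\pi$ on $(a,\infty)$ of mass $k$, under which $v$, $1/(v-a)$ and $\Phi$ are integrable, such that
\[
\int\Phi\,d\pi\ge0
\qquad\text{and}\qquad
\partial F_{a,b,\nu}(U,X)=-\int\partial c\,d\pi\quad\text{for }\partial\in\{\partial_a,\partial_b,\partial_\nu\}.
\]
\end{lemma}

\begin{IEEEproof}
Entropies are invariant under translation, so $\EE U=\EE X=0$. Write $N=a-b$ and $e=\rho_W-\EE[\rho_Y|W]$.

\emph{First-order conditions.} Scaling $X$ gives
\begin{equation}\label{eq:ELX}
\ip X{\rho_Y}=\|X\|^2 .
\end{equation}
Next replace $U$ by $U+\epsilon\theta(U)$, with $\theta$ smooth and compactly supported. The derivative of $h(U)$ is $\EE\operatorname{div}\theta(U)$, so (F3) gives
\[
\tau\,\EE\operatorname{div}\theta(U)=\ip{\theta(U)}{\rho_W-\rho_Y+\tau\rho_V+\nu U}.
\]
Hence $U$ has a score. Since $U\to W\to Y$ is a Markov chain,
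\begin{equation}\label{eq:ELU}
\EE[e|U]=\tau\big(\rho_U-\EE[\rho_V|U]\big)-\nu U .
\end{equation}

\emph{The measure.} On square-integrable vector functions of $U$, let $A\theta=\EE[\,\EE[\theta|V]\,|U]$. This operator is self-adjoint, with $0\le A\le I$. It is injective, because convolution with a Gaussian is injective. Its only fixed vectors are constants, because the law of $U$ given $V$ is equivalent to the law of $U$. So the spectral measure $\omega$ of $A$ at the centered vector $U$ lives on $(0,1)$.

Write the spectral variable as $u/(u+N)$ with $u>0$, and put $v=u+a$ and $d\pi=d\omega/u$. For a function $\chi$ of $v$, let $\chi U$ denote the vector given by the spectral theorem. Then
\[
\ip{\chi_1U}{\chi_2U}=\int\chi_1\chi_2\,u\,d\pi .
\]
By (F2), $\EE[U|V]=V-N\rho_V$ and $\EE[\rho_V|U]=A\rho_U$. Therefore $(I-A)U=NA\rho_U$, which means $\rho_U=u^{-1}U$. It follows that
\begin{equation}\label{eq:moments}
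\int d\pi=\ip U{\rho_U}=k,\quad
\int v\,d\pi=\|W\|^2,\quad
\int\frac{d\pi}{v-a}=\|\rho_U\|^2,\quad
\int\frac{d\pi}{v-b}=\ip{\rho_U}{A\rho_U}=\|\rho_V\|^2 .
\end{equation}
Equation \eqref{eq:ELU} becomes $\EE[e|U]=\beta U$. Let $x=\|\rho_W\|^2-\|\rho_Y\|^2$. Using (F2) and \eqref{eq:ELX}, we obtain
\begin{align}
x&=\ip e{\rho_W}=\ip e{\rho_U}=\int\beta\,d\pi,\label{eq:x}\\
\|X\|^2&=k-\ip{\rho_Y}W=\ip eW=\ip eU+a\ip e{\rho_W}=\int\beta v\,d\pi .\label{eq:X}
\end{align}

\emph{An upper bound on $\|e\|$.} We project the score of a sum on its summands, as in \cite{JB}. The vectors $X$ and $\EE[\rho_Y|W]=\rho_W-e$ are orthogonal. Bessel's inequality and \eqref{eq:ELX} give
\[
\|\rho_Y\|^2\ge\|X\|^2+\|\rho_W-e\|^2=\|X\|^2+\|\rho_W\|^2-2x+\|e\|^2 .
\]
By \eqref{eq:x} and \eqref{eq:X}, this is
\begin{equation}\label{eq:eup}
\|e\|^2\le x-\|X\|^2=\int(1-v)\beta\,d\pi .
\end{equation}

\emph{A lower bound on $\|e\|$.} Put $e_V=\EE[e|V]$ and $e_U=\EE[e|U]$. For bounded $\chi$,
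\[
0\le\|e_V-\EE[\chi U|V]\|^2=\|e_V\|^2-2\int\beta\chi u\,d\pi+\int\chi^2\frac{u^2}{u+N}\,d\pi .
\]
Take $\chi=\beta(u+N)/u$ on a compact subinterval of $(a,\infty)$ and zero elsewhere, and let the interval grow. This gives $\|e_V\|^2\ge\int\beta^2(u+N)\,d\pi$. Since $\|e_U\|^2=\int\beta^2u\,d\pi$,
\[
\|e_V\|^2-\|e_U\|^2\ge N\int\beta^2d\pi .
\]
Now condition on $U$ and expand $e$ in Hermite polynomials of the standard Gaussian $(W-U)/\sqrt a$. Taking the conditional expectation given $(U,V)$ turns $e$ into $e_V$, and multiplies the squared norm of the part of degree $j$ by $(N/a)^j$. As $N\le a$,
\[
\|e_V\|^2-\|e_U\|^2\le\frac Na\big(\|e\|^2-\|e_U\|^2\big).
\]
Together these give $\|e\|^2\ge\int\beta^2(u+a)\,d\pi=\int v\beta^2d\pi$. With \eqref{eq:eup}, this shows that $\Phi$ is integrable and $\int\Phi\,d\pi\ge0$.

\emph{Derivatives.} By (F3), \eqref{eq:moments} and \eqref{eq:x},
\begin{gather*}
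2\partial_aF=-x-\tau\|\rho_V\|^2-\nu k=-\int\frac{\tau\,d\pi}{v-a},\\
2\partial_bF=\tau\|\rho_V\|^2=\int\frac{\tau\,d\pi}{v-b},\qquad
2\partial_\nu F=-\int v\,d\pi .
\end{gather*}
These are the claimed identities.
\end{IEEEproof}

\section{A path that preserves a tie}\label{app:path}

Call $(a,0,\nu)$, with $\nu>0$, a \emph{tie} if $f$ attains its maximum over $(a,\infty)$ at two points $v_1<1<v_2$. A dot denotes the derivative in $t$ at fixed $v$.

\begin{lemma}\label{lem:path}
Every tie is the initial point of a smooth path $(a_t,b_t,\nu_t)$, $t\ge0$, with $0\le b_t<a_t<1$ and $\nu_t>0$. The path satisfies $a_t\to1$ as $t\to\infty$. Moreover, $c_t^*=\min_{v>a_t}c_t(v)$ is smooth in $t$, and
\begin{equation}\label{eq:path}
2\big(\dot c_t^*-\dot c_t(v)\big)\ge\Phi_t(v)\qquad\text{for all }v>a_t .
\end{equation}
\end{lemma}

\begin{IEEEproof}
\emph{Definition of the path.} Let the two points move by $\dot v_1=1-v_1$ and $\dot v_2=v_2-1$, so that $v_1\uparrow1$ and $v_2\uparrow\infty$. Put $q(v)=(v-v_1)(v-v_2)$. For $b<a<v_1$, let $\ell$ be the affine function with
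\[
\ell(a)=\frac{\tau^2(a-b)^2a}{q(a)^2},\qquad
\ell(b)=\frac{\tau^2(a-b)^2b}{q(b)^2},
\qquad\text{and set}\qquad
\Omega(v)=\frac{q(v)^2\ell(v)}{(v-a)^2(v-b)^2}.
\]
The rational function $\Phi$ has double poles at $a$ and $b$, with coefficients $-\tau^2a$ and $-\tau^2b$. These are cancelled by $\Omega$. Both functions are $O(v)$ at infinity. Hence the partial fraction expansion
\begin{equation}\label{eq:ode}
\Phi(v)+\Omega(v)=-\frac{\tau\dot a}{v-a}+\frac{\tau\dot b}{v-b}-\dot\nu v+\gamma
\end{equation}
defines $\dot a,\dot b,\dot\nu,\gamma$ as smooth functions of $(t,a,b,\nu)$ on the set $b<a<v_1(t)$. Take the maximal solution of this differential equation that starts at the tie. By construction,
\begin{equation}\label{eq:cdot}
-2\dot c=\Phi+\Omega-\gamma,\qquad\text{and so}\qquad\dot\beta=\Phi'+\Omega' .
\end{equation}

\emph{The tie persists.} Let $d_1=\beta(v_1)+1-1/v_1$ and $d_2=\beta(v_2)$, so that $d_i=2f'(v_i)$. Both vanish at $t=0$. We have $\Omega(v_i)=\Omega'(v_i)=0$ and $\Phi'=(1-v-2v\beta)\beta'-\beta-\beta^2$. Substituting in \eqref{eq:cdot} gives
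\[
\frac{d}{dt}d_1=-\big(2v\beta'+\beta+1/v\big)\big|_{v_1}d_1,\qquad
\frac{d}{dt}d_2=-\big(2v\beta'+\beta+1\big)\big|_{v_2}d_2 .
\]
So $d_1=d_2=0$ for all $t$, and consequently $\Phi(v_i)=0$. Then $\frac d{dt}f_t(v_i)=-\dot c(v_i)=-\gamma/2$ for both $i$, and $f(v_1)=f(v_2)$ persists. In summary,
\begin{equation}\label{eq:tie}
\beta(v_1)=\frac1{v_1}-1,\qquad\beta(v_2)=0,\qquad\int_{v_1}^{v_2}\beta(v)\,dv=2\varphi(v_1).
\end{equation}
The middle equation gives $0<\nu\le\tau/(v_2-v_1)$. Since $\beta$ is strictly decreasing on $(a,\infty)$, it also gives $c^*=c(v_2)$ and $\dot c^*=\gamma/2$.

\emph{The sign of $b$.} We show that $\dot b>0$ whenever $b=0$. At such a time, for $a<v\le1$,
\[
2v(v-a)f'(v)=\tau a-\nu v(v-a)-(1-v)(v-a).
\]
The right side is a polynomial of degree at most two, positive at $a$ and zero at $v_1$. If $f''(v_1)>0$, its other root would lie in $(a,v_1)$. Then $f$ would be strictly increasing on $[v_1,v_2]$, contradicting $f(v_1)=f(v_2)$. So
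\[
2f''(v_1)=\frac{1+\tau}{v_1^2}-\frac{\tau}{(v_1-a)^2}\le0 .
\]
With $b=0$, the residues of $\Phi$ and $\Omega$ at $v=0$ are $-\tau-\tau^2$ and $\tau^2q(0)^2/q(a)^2$. By \eqref{eq:ode},
\[
\dot b=\tau\Big(\frac{v_1v_2}{(v_1-a)(v_2-a)}\Big)^2-1-\tau>\frac{\tau v_1^2}{(v_1-a)^2}-1-\tau\ge0 .
\]
Hence $b\ge0$ along the path. As $0<q(a)<q(b)$, we get $\ell(a)>\ell(b)\ge0$, so $\Omega\ge0$ on $(a,\infty)$. With \eqref{eq:cdot}, this proves \eqref{eq:path}.

\emph{Existence for all $t$.} Put $u=v_1-a$, $N=a-b$ and $\beta_1=1/v_1-1$. From \eqref{eq:tie},
\[
\tau\log\Big(1+\frac Nu\Big)\ge2\varphi(v_1),\qquad
\frac{\tau N}{u(u+N)}=\beta_1+\nu\le\beta_1+\frac\tau{v_2-v_1}.
\]
On a bounded time interval, the first relation bounds $N/u$ away from zero. The second then bounds $u$, and hence $N$, away from zero. Also $0\le b<a<1$, and $\nu$ is bounded. The solution thus stays in a compact subset of the domain, and exists for all $t\ge0$.

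\emph{The limit.} We have
\[
\frac{\nu}{\beta_1+\nu}=\frac{u(u+N)}{(v_2-a)(v_2-b)}\le\frac1{(v_2-1)^2}\to0 .
\]
For large $t$, the interval $[v_1,v_1+u]$ lies in $[v_1,v_2]$, and on it $\beta\ge\frac14(\beta_1+\nu)-\nu\ge\beta_1/5$. Since $\beta\ge0$ on $[v_1,v_2]$, \eqref{eq:tie} gives
\[
\frac{u\beta_1}5\le2\varphi(v_1)=\int_{v_1}^1\Big(\frac1v-1\Big)dv\le(1-v_1)\beta_1 .
\]
So $u\to0$, and $a=v_1-u\to1$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:ineq}}\label{app:ineq}

Let $L(U,X)$ denote the left side of \eqref{eq:ineq}.

\subsection{The inequality at a tie}

We claim that at every tie
\begin{equation}\label{eq:attie}
F_{a,0,\nu}(U,X)\le-k\min_{v>a}c(v)\le0\qquad\text{for all }U,X .
\end{equation}
Take the path of Lemma~\ref{lem:path}, and write $F_t=F_{a_t,b_t,\nu_t}$. Data processing and the Gaussian channel capacity give
\begin{equation}\label{eq:triv1}
h(Y)-h(W)=I(X;Y)\le\frac k2\log\Big(1+\frac{\|X\|^2}{ka_t}\Big).
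\end{equation}
Let $\bar u=\|U\|^2/k$. The entropy power inequality and the maximum entropy bound give
\begin{equation}\label{eq:triv2}
h(V)-h(U)\ge\frac k2\log\Big(1+\frac{a_t-b_t}{\bar u}\Big)\ge0 .
\end{equation}
Hence $F_t\le k\varphi(a_t)-kc_t(\bar u+a_t)\le k\varphi(a_t)-kc_t^*$.

Fix $T,\eta>0$, and maximize
\[
G(t,U,X)=F_t(U,X)+kc_t^*+\eta t
\]
over $t\in[0,T]$ and the laws of $U$ and $X$. By \eqref{eq:triv1}, \eqref{eq:triv2} and $\min_{[0,T]}\nu_t>0$, a maximizing sequence has bounded second moments. By tightness, (F1) and lower semicontinuity of second moments, the maximum is attained.

At a maximizer, $(U,X)$ maximizes $F_t$. Lemma~\ref{lem:max} and \eqref{eq:path} give
\[
\partial_tG=\int(\dot c_t^*-\dot c_t)\,d\pi+\eta\ge\frac12\int\Phi_t\,d\pi+\eta>0 .
\]
So the maximizer has $t=T$. For all $U$ and $X$ we conclude that
\[
F_0(U,X)+kc_0^*\le k\varphi(a_T)+\eta T .
\]
Let $\eta\to0$ and then $T\to\infty$. Since $\varphi(a_T)\to\varphi(1)=0$, this proves \eqref{eq:attie}.

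\subsection{The case $s_1=\dots=s_k=s_*$}

Let $a_*=1/s_*$, and fix $a'\in(a_*,1)$. For $a\in[a_*,a']$, $b=0$ and $\nu>0$, let $m_1(a)$ and $m_2(a)$ be the maxima of $f$ over $(a,1]$ and over $[1,\infty)$. Both are continuous in $a$. In the notation of \eqref{eq:fs}, $f(v)=f_{1/a}(v/a)-\nu v/2$.

For small $\nu$, the maximum $m_2(a)$ is attained only at the root $v_2>1$ of $\nu v(v-a)=\tau a$. It satisfies $m_2(a)<-\nu/2$, and $m_2(a)\to0$ as $\nu\to0$. By \eqref{eq:zero},
\[
m_1(a_*)\ge-\nu/2>m_2(a_*).
\]
On the other hand, $f(v)$ is strictly decreasing in $a$, and $f_{s_*}\le0$. So $m_1(a')$ is at most a negative constant that does not depend on $\nu$, and $m_1(a')<m_2(a')$ for small $\nu$.

Thus for each small $\nu$ there is $a\in(a_*,a')$ with $m_1(a)=m_2(a)$. This is a tie, since $f(1)<f(v_2)$. Apply \eqref{eq:attie} to $(\sqrt aU,\sqrt aX)$. The coefficients of the entropies sum to zero, so the scaling cancels in them, and
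\[
L(U,X)\le\frac{a'}2\|X\|^2+\frac\nu2\|U+Z\|^2 .
\]
Letting $\nu\to0$ and then $a'\downarrow a_*$ gives
\begin{equation}\label{eq:critical}
L(U,X)\le\frac{\|X\|^2}{2s_*}.
\end{equation}

\subsection{General $s_1,\dots,s_k$}

Raising any $s_i<s_*$ to $s_*$ only strengthens \eqref{eq:ineq}. So assume $s_i\ge s_*$, and put $s_i(t)=s_*(s_i/s_*)^t$ for $t\in[0,1]$. Fix $U$ and $\epsilon,\eta>0$. For $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$ with positive entries, consider
\[
G(t,\Lambda,X)=L(\Lambda U,X)-\sum_i\Big[\frac{\EE X_i^2}{2s_i(t)}+\psi_\tau(s_i(t))+\epsilon\log(1+\lambda_i)\Big]-\eta t .
\]
Write $W=\Lambda U+Z$ and $Y=W+X$. We have
\[
h(Y)-h(W)\le\sum_i\tfrac12\log(1+\EE X_i^2),\qquad
h(W)-h(\Lambda U)\ge\max\Big\{0,\ h(Z)-h(U)-\sum_i\log\lambda_i\Big\}.
\]
So along a maximizing sequence $\|X\|$ is bounded, and the $\lambda_i$ are bounded above and away from zero. By (F1), $G$ attains its maximum. We show that the maximizer has $t=0$ when $\epsilon$ is small enough.

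At the maximizer fix a coordinate $i$, and write
\[
s=s_i(t),\quad \kappa_i=\frac{\EE X_i^2}{s},\quad j=\EE\rho_{W,i}^2,\quad y=\EE\rho_{Y,i}^2,\quad\zeta=1-\frac yj\in[0,1].
\]
Three variations are available, and we evaluate them by (F2) and (F3).
\begin{itemize}
\item Scaling $X_i$ gives $\EE[X_i\rho_{Y,i}]=\kappa_i$.
\item Adding independent Gaussian noise to $X_i$ gives $y\le1/s$.
\item Scaling $\lambda_i$ gives $(1-\kappa_i-y)-(1+\tau)(1-j)+\tau=\epsilon\lambda_i/(1+\lambda_i)$. Hence $j(\zeta+\tau)\le\kappa_i+\epsilon$.
\end{itemize}
The variables $X_i$ and $\rho_{W,i}$ are orthogonal, and $\EE[\rho_{W,i}\rho_{Y,i}]=y$. Bessel's inequality gives $y\ge\kappa_i/s+y^2/j$. Therefore
\[
\kappa_i\le sy\zeta=sj\zeta(1-\zeta),\qquad\kappa_i\le\zeta,\qquad
\zeta+\tau-s\zeta(1-\zeta)\le\frac\epsilon j .
\]
Suppose that $\kappa_i>\xi(s)$. Then $\zeta>\xi(s)$ and $sj\ge4\xi(s)$. Since $\xi(s)$ is the larger root of the quadratic in the last inequality, we get $s(\zeta-\xi(s))^2\le\epsilon/j$. In every case, then,
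\[
\kappa_i\le\xi(s)+\sqrt{\frac{\epsilon}{4\xi(s)}} .
\]
The function $\xi$ is continuous and positive on $[s_*,\max_is_i]$. By Lemma~\ref{lem:opt}(b),
\[
\partial_tG=\frac12\sum_i\big[\kappa_i-\xi(s_i(t))\big]\log\frac{s_i}{s_*}-\eta\le B\sqrt\epsilon-\eta,
\]
where $B$ depends only on $\tau$ and $s_1,\dots,s_k$.

If $B\sqrt\epsilon<\eta$, the maximizer must have $t=0$, where $G\le0$ by \eqref{eq:critical}. In particular $G(1,I_k,X)\le0$ for every $X$. Letting $\epsilon\to0$ and then $\eta\to0$ proves \eqref{eq:ineq}. \hfill$\blacksquare$

\end{document}
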